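\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\db}{\bar\partial}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem{pheo}{Theorem}
\renewcommand{\thepheo}{\Alph{pheo}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Approximation of subharmonic functions\\ with bounded mean error on circles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
For the basic facts about subharmonic functions we refer to \cite{Hay}. Put $U(z,t)=\{\zeta:|\zeta-z|<t\}$ and $\D=U(0,1)$. If $B=U(z,t)$, then $kB=U(z,kt)$. By $\SH(G)$ we mean the set of subharmonic functions $u\not\equiv-\infty$ in a domain $G$. The Riesz measure of $u$ is $\mu_u$, its counting function is $n(r,u)=\mu_u(\{|z|\le r\})$, and $T(r,u)$ is the Nevanlinna characteristic. Area is denoted by $m$, and
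$$
\mathcal U_\mu(z)=\int\log|z-\zeta|\,d\mu(\zeta),\qquad
I(r,v)=\frac1{2\pi}\int_0^{2\pi}|v(re^{i\theta})|\,d\theta .
$$
Unless a dependence is indicated, $C$ and $c$ are positive absolute constants, which may change from line to line.

Yulmukhametov \cite{Yul} showed that every $u\in\SH(\CC)$ of finite order equals $\log|f(z)|+O(\log|z|)$ off a small set, with $f$ entire. Girnyk and Goldberg \cite{GG} obtained the error $O(\log r)$ in integral means over circles. For functions of infinite order their estimate becomes $O(\log r+\log n(r,u))$ and has an exceptional set of radii. Lyubarskii and Malinnikova found that the growth of $u$ is irrelevant if the error is averaged over disks.

\begin{pheo}[\cite{LM}]\label{t:A}
If $u\in\SH(\CC)$ and $q>1/2$, then some entire function $f$ satisfies
$$
\frac1{\pi R^2}\int_{|z|<R}\bigl|u-\log|f|\bigr|\,dm<q\log R
$$
for all large $R$. For $q<1/2$ this is false.
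\end{pheo}

Refinements under lower bounds for $\mu_u$ are given in \cite{AA}. The corresponding result in the disk is due to Chyzhykov.

\begin{pheo}[\cite{Ch}]\label{t:B}
For every $u\in\SH(\D)$ there is an analytic function $f$ in $\D$ with $\int_\D|u-\log|f||\,dm<C$. Given $\ve>0$, one has
\begin{equation}\label{e:old}
I(r,u-\log|f|)=O\Bigl(\frac1{1-r}\Bigr),\qquad r\uparrow1,
\end{equation}
outside a set of radii whose upper density at $1$ is less than $\ve$.
\end{pheo}

An estimate for all radii was known under a growth restriction.

\begin{pheo}[Hirnyk, see {\cite[\S1]{Ch}}]\label{t:C}
If $u\in\SH(\D)$ has finite order, then $f$ can be chosen so that $I(r,u-\log|f|)=O\bigl(\log^2\frac1{1-r}\bigr)$ as $r\uparrow1$.
\end{pheo}

Two questions are left open in \cite{Ch}: whether (\ref{e:old}) can be improved, and whether Theorem~\ref{t:A} holds for $q=1/2$. We answer both. It turns out that the right-hand side of (\ref{e:old}) can be replaced by an absolute constant, with no exceptional set and no assumption on $u$.

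\begin{theorem}\label{t:1}
For every $u\in\SH(\D)$ there is an analytic function $f$ in $\D$ such that
\begin{equation}\label{e:main}
\frac1{2\pi}\int_0^{2\pi}\bigl|u(re^{i\theta})-\log|f(re^{i\theta})|\bigr|\,d\theta\le C+\frac12\log\frac1r,\qquad 0<r<1,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

This contains Theorem~\ref{t:C} and, after integration in $r$, Theorem~\ref{t:B}. It also gives the following relation, which was obtained in \cite[Theorem 3]{Ch} for sufficiently regular Riesz measures.

\begin{corollary}
The function $f$ of Theorem~\ref{t:1} satisfies $|T(r,u)-T(r,\log|f|)|\le C$ for $1/2\le r<1$.
\end{corollary}

\noindent{\it Remark 1.1.} Both terms in (\ref{e:main}) are needed. If $u=\frac12\log|z|$, the circular mean of $u-\log|f|$ is a concave function of $\log r$ with slopes in $\frac12+\Z$. Hence the coefficient $\frac12$ cannot be lowered. Next, let $\mu_u$ consist of masses $\frac12$ at the points $(1-2^{-n})e^{2\pi ik/2^n}$, $n\ge1$, $0\le k<2^n$. The disks of radii $2^{-n-3}$ about these points are disjoint. By the same observation, the integral of $|u-\log|f||$ over each of them is at least $c4^{-n}$. Therefore $\limsup_{r\uparrow1}I(r,u-\log|f|)\ge c$ for every~$f$.

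\smallskip
We prove a more precise statement, which covers the plane as well. It says that the only unbounded part of the error is radial and comes from rounding $n(r,u)$ to the nearest integer.

\begin{theorem}\label{t:2}
Let $0<R\le\infty$ and $u\in\SH(U(0,R))$. Put $n^*(r)=\lfloor n(r,u)+\frac12\rfloor$, and let $E$ be any primitive of $(n(r,u)-n^*(r))/r$ on $(0,R)$. Then there is an analytic function $f$ in $U(0,R)$ such that
\begin{equation}\label{e:gen}
I\bigl(r,u-\log|f|-E(r)\bigr)\le C,\qquad 0<r<R.
\end{equation}
\end{theorem}

Since $|n(r,u)-n^*(r)|\le\frac12$, Theorem~\ref{t:1} is obtained by taking $R=1$ and $E(1-0)=0$.

\begin{corollary}\label{c:2}
For every $u\in\SH(\CC)$ and $b>0$ there is an entire function $f$ such that $I(r,u-\log|f|)\le\frac12\log r-b$ for all large $r$. In particular, Theorem~\ref{t:A} holds for $q=1/2$.
\end{corollary}

The area estimate of Theorem~\ref{t:B} can also be strengthened in a different direction. It holds on every hyperbolic disk of fixed size, and with exponential integrability.

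\begin{theorem}\label{t:3}
For every $u\in\SH(\D)$ there is an analytic function $f$ in $\D$ such that
$$
\frac1{m(B)}\int_B\exp\bigl(c\,\bigl|u-\log|f|\bigr|\bigr)\,dm\le C
$$
for all disks $B=U(z_0,(1-|z_0|)/2)$, $z_0\in\D$.
\end{theorem}

\noindent{\it Remark 1.2.} Here $c$ must be less than $2$, because for $u=(1-|z|^2)^{-1}$ the function $f$ has to vanish somewhere. We do not claim that one function $f$ serves for both Theorem~\ref{t:1} and Theorem~\ref{t:3}. We also leave open whether Theorem~\ref{t:1} holds for $L^p$ means with $p>1$.

\smallskip
The proofs in \cite{Yul,LM,Ch} partition $\mu_u$ into pieces of integer mass and replace each piece by atoms with the same first moments. We use instead the binary rounding argument of discrepancy theory \cite{LSV}, which reduces the problem to halving the number of zeros of a polynomial. The zeros are paired, and each pair is replaced by a point close to its center of mass. The small displacements of these points are chosen simultaneously, by a fixed point theorem, so as to cancel the errors that accumulate over different scales. By duality, this rests on an inequality for potentials (Lemma~\ref{l:3}). Its proof uses a localized form of the Hardy--Stein identity, a Cauchy kernel with a reflected pole (compare \cite{Jo}), and randomly shifted partitions in the manner of \cite{NTV}.

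\section{Proof of Theorems \ref{t:1} and \ref{t:2}}
\subsection*{2.1. Preliminaries}
The substitution $z\mapsto e^{iz}$, $z=x+iy$, takes horizontal lines to circles. Accordingly we use the kernel
$$K(z,\zeta)=\log|e^{iz}-e^{i\zeta}|.$$
``Periodic'' means $2\pi$-periodic in $x$. Integrals of periodic functions over horizontal strips and lines are taken over one period, and $\hat v(k,y)$, $k\in\Z$, are the Fourier coefficients of $v(\cdot+iy)$. Fix a smooth radial probability density $\psi$ supported in $\D$, and write $v_r$ for the convolution of $v$ with $r^{-2}\psi(z/r)$. This operation does not change analytic functions.

Let $\mathcal H$ be the convex set of real periodic $C^\infty$ functions $h$ that vanish for $|y|\ge8$ and satisfy
$$\int_\R\max_x|h(x+iy)|\,dy\le1 .$$
For $h\in\mathcal H$ put
$$
\phi(\zeta)=\phi_h(\zeta)=\int_{|y|<8}K(z,\zeta)h(z)\,dm(z),\qquad F=\partial\phi .
$$
These functions are smooth and periodic, and $\Delta\phi=4\db F=2\pi h$. In Subsections 2.1--2.3 the function $h$ is fixed. Let $\lambda(y)=\frac12\max_x|h(x+iy)|+\kappa$, where $\kappa>0$ is determined by $\int_{-8}^8\lambda\,dy=1$. Then
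\begin{equation}\label{e:lam}
|\db F(x+iy)|\le\pi\lambda(y).
\end{equation}
We also have
\begin{equation}\label{e:F}
\int_0^{2\pi}|F(x+iy)|^2dx\le C\quad(y\in\R),\qquad |\nabla F_r|\le C/r\quad(0<r\le1).
\end{equation}
Indeed, on horizontal lines the kernel $\partial_\zeta K=\frac i2(1-e^{i(z-\zeta)})^{-1}$ has Fourier coefficients bounded by $\frac12$. This gives the first bound by Parseval's identity and Minkowski's inequality. The gradient of the mollified kernel is at most $C(r+\dist(z-\zeta,2\pi\Z))^{-2}$, and integration in $x$ gives the second bound.

Let $\Sigma=\{y_-<y<y_+\}$ be a strip. We attach to it the quantities
$$
t=\int_{y_-}^{y_+}\lambda\,dy,\qquad \ell=y_+-y_-,\qquad \omega(y)=\min(y-y_-,\,y_+-y).
$$
For $\zeta=\xi+i\eta\in\Sigma$, let $\zeta^*=\xi+i\eta^*$ be the reflection of $\zeta$ in the nearer boundary line. For $z\in\ov\Sigma$ define
$$
Q(z)=\frac1\pi\int_{y_-}^{y_+}\!\!\int_\R\Bigl(\frac1{z-\zeta}-\frac1{z-\zeta^*}\Bigr)\db F(\zeta)\,d\xi\,d\eta,\qquad G=F-Q .
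$$
Both functions are periodic and continuous on $\ov\Sigma$, and $G$ is analytic in $\Sigma$. Put
$$
\Gamma=\sum_{k\in\Z}\min(1,\ell|k|)\max_{y_-\le y\le y_+}|\hat Q(k,y)|^2 .
$$
We add the index $\Sigma$ to these symbols when necessary. By $P_\ell$ we denote convolution in $x$ with the Poisson kernel $\ell/(\pi(x^2+\ell^2))$.

The strips that we need are defined as follows. Let $A\ge2$ be an even integer, to be fixed in Subsection 2.2, and put $t_n=2A^{-n}$ and $s(y)=\int_{-8}^y\lambda$. For $\sigma\in[0,1]$ and $n\ge0$, the lines
\begin{equation}\label{e:lines}
s(y)=kt_n-\sigma,\qquad k=0,1,\dots,A^n,
\end{equation}
bound $A^n$ consecutive strips, each with $t=t_n$. Call this family $\mathcal S_n(\sigma)$, and let $\mathcal S(\sigma)=\bigcup_n\mathcal S_n(\sigma)$. Each strip of $\mathcal S_n(\sigma)$ is divided into $A$ strips of $\mathcal S_{n+1}(\sigma)$.

\begin{lemma}\label{l:1}
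The following hold with absolute constants $M\ge1$ and $C$, independent of $A$.
\begin{itemize}
\item[a)] $|Q|\le Mt/4$ on $\partial\Sigma$, and $|P_\ell Q|\le Mt/4$ on $\ov\Sigma$.
\item[b)] If $U(z,2r)\subset\Sigma$, then $|Q_r(z)|\le Ct\log(e+\omega(y)/r)$ and $|\nabla Q_r(z)|\le Ct/r$.
\item[c)] $\sum_{\Sigma\in\mathcal S(\sigma)}\Gamma_\Sigma/t_\Sigma\le C$ for every $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:1}]
Let $p=|y-\eta|$ and $p^*=|y-\eta^*|$, so that $p^*\ge\max(p,\omega(\eta))$. The kernel in the definition of $Q$ has modulus $2\omega(\eta)/(|z-\zeta||z-\zeta^*|)$. Its integral in $\xi$ is at most
$$
C\,\frac{\omega(\eta)}{p^*}\Bigl(1+\log\frac{p^*}p\Bigr)\le C\log\Bigl(e+\frac{\omega(\eta)}p\Bigr).
$$
Since $\omega(\eta)\le\omega(y)+p$, (\ref{e:lam}) gives
$$
|Q(z)|\le C\int_{y_-}^{y_+}\log\Bigl(e+\frac{\omega(y)}{|y-\eta|}\Bigr)\lambda(\eta)\,d\eta .
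$$
The first assertions of a) and b) follow. The operator $P_\ell$ takes $1/(x+ia)$ to $1/(x+i(a+\ell\operatorname{sgn}a))$. Hence the kernel of $P_\ell Q$ is bounded by $3\ell/((x-\xi)^2+\ell^2)$, which completes a). The gradient of $(1/z)_r$ is at most $C(r+|z|)^{-2}$, and the integral of this over any horizontal line is at most $C/r$. This completes b).

To prove c), put $g_k(\eta)=|\widehat{\db F}(k,\eta)|/\lambda(\eta)$. Then $\sum_kg_k^2\le\pi^2$. For $k\ne0$ the Fourier transform of $1/(x+ia)$ at $k$ is bounded by $2\pi e^{-|ka|}$. Since $p^*\ge p$,
$$
|\hat Q_\Sigma(k,y)|\le4T_{\Sigma,k}(y),\qquad T_{\Sigma,k}(y)=\int_{y_-}^{y_+}e^{-|k||y-\eta|}g_k(\eta)\lambda(\eta)\,d\eta .
$$
As $T_{\Sigma,k}(y')\ge e^{-|k||y-y'|}T_{\Sigma,k}(y)$, we get
\begin{equation}\label{e:Gam}
\Gamma_\Sigma\le C\sum_k|k|\int_{y_-}^{y_+}T_{\Sigma,k}(y)^2\,dy .
\end{equation}
Fix $y$ in the projection of the largest strip and on none of the lines (\ref{e:lines}). Let $J_0\supset J_1\supset\dots$ be the projections onto the imaginary axis of the strips of $\mathcal S(\sigma)$ that contain $iy$. For $v\ge0$ the Cauchy--Schwarz inequality gives
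$$
t_n^{-1/2}\int_{J_n}v\lambda\,d\eta\le\sum_{j\ge n}A^{(n-j)/2}\Bigl(\int_{J_j\setminus J_{j+1}}v^2\lambda\,d\eta\Bigr)^{1/2}.
$$
By Young's inequality for sequences, $\sum_nt_n^{-1}(\int_{J_n}v\lambda)^2\le C\int_{J_0}v^2\lambda$. Apply this to $v(\eta)=e^{-|k||y-\eta|}g_k(\eta)$, multiply by $|k|$, and integrate in $y$. By (\ref{e:Gam}),
$$
\sum_\Sigma\frac{\Gamma_\Sigma}{t_\Sigma}\le C\sum_k\int_{J_0}g_k^2\lambda\,d\eta\le C. \eqno\qedhere
$$
\end{proof}

\subsection*{2.2. An estimate in strips}
In a strip $\Sigma$ define
$$
W_\Sigma=t^{1/2}\,\omega\,|G|^{-3/2}|G'|^2\quad\text{where }|G|\ge Mt,\qquad W_\Sigma=0\quad\text{elsewhere}.
$$

\begin{lemma}\label{l:2}
For a suitable absolute constant $A$,
$$\int_0^1\sum_{\Sigma\in\mathcal S(\sigma)}\int_\Sigma W_\Sigma\,dm\,d\sigma\le C .$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:2}]
Take a smooth convex function $\vartheta$ on $[0,\infty)$ with $\vartheta=0$ on $[0,\frac34]$ and $\vartheta'=1$ on $[1,\infty)$. The function
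$$\Psi_0=t\,\vartheta\bigl(|G/(Mt)|^{1/2}\bigr)$$
is smooth and subharmonic in $\Sigma$. It vanishes where $|G|\le Mt/2$, and
\begin{equation}\label{e:Psi0}
0\le\Psi_0\le(t|G|)^{1/2},\qquad W_\Sigma\le4M^{1/2}\omega\,\Delta\Psi_0 .
\end{equation}
We cut $\Psi_0$ off at large values of $|G|$ and pass the resulting error to the preceding generation.

Let $\Sigma\in\mathcal S_n(\sigma)$, $n\ge1$, and let $\tilde\Sigma\in\mathcal S_{n-1}(\sigma)$ contain it. A tilde marks the objects attached to $\tilde\Sigma$. Thus $\tilde t=At$, and $\tilde\omega\ge\omega$ in $\Sigma$. Put $D=G-\tilde G=\tilde Q-Q$. Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,4]$ and $\chi=0$ on $[9,\infty)$, and set
$$
\Psi=\Psi_0\,\chi(|G|^2/N),\qquad N=(M\tilde t)^2+|D|^2 .
$$
On the open set $|G|^2<4N$ we have $\Psi=\Psi_0$. At the other points of $\Sigma$ we have $|G|\ge2M\tilde t$ and $|G|\ge2|D|$, so that
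$$M\tilde t\le|G|/2\le|\tilde G|\le2|G|.$$
At these points the second derivatives of $\Psi$, regarded as a function of $(G,D)\in\CC^2$, are bounded by $Ct^{1/2}|G|^{-3/2}$. The constant does not depend on $A$, because $N\ge|G|^2/9$ on the support of the cutoff. Since $G$ and $D$ are analytic, at these points
\begin{align*}
W_\Sigma+\omega|\Delta\Psi|&\le Ct^{1/2}\omega|G|^{-3/2}\bigl(|\tilde G'|^2+|D'|^2\bigr)\\
&\le CA^{-1/2}W_{\tilde\Sigma}+C\omega|D'|^2/t .
\end{align*}
Combining this with (\ref{e:Psi0}), we can fix $A$ so large that everywhere in $\Sigma$
\begin{equation}\label{e:rec}
W_\Sigma\le4M^{1/2}\omega\,\Delta\Psi+\tfrac12W_{\tilde\Sigma}+C\omega|D'|^2/t .
\end{equation}
From now on $A$ is an absolute constant.

The function $D$ is analytic and periodic in $\Sigma$, so $\hat D(k,y)$ is a constant multiple of $e^{-ky}$. Hence $|\hat D(k,y)|\le e^{-|k|\omega(y)}\max_{[y_-,y_+]}|\hat D(k,\cdot)|$, and Parseval's identity gives
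$$\int_\Sigma\omega|D'|^2dm\le C(\Gamma+\tilde\Gamma).$$
Put $p(y)=\int_0^{2\pi}\Psi\,dx\ge0$. For small $\delta>0$,
$$
\int_\Sigma(\omega-\delta)^+\Delta\Psi\,dm=p(y_-+\delta)+p(y_+-\delta)-2p\Bigl(\frac{y_-+y_+}2\Bigr).
$$
Multiply (\ref{e:rec}) by $(\omega-\delta)^+/\omega$, integrate, and let $\delta\to0$. We obtain
\begin{equation}\label{e:rec2}
\int_\Sigma W_\Sigma\,dm\le\frac12\int_\Sigma W_{\tilde\Sigma}\,dm+C\int_{\partial\Sigma}\Psi\,dx+C\Bigl(\frac\Gamma t+\frac{\tilde\Gamma}{\tilde t}\Bigr).
\end{equation}

We turn to the boundary integral. Let $Y=\tilde Q-P_{\tilde\ell}\tilde Q$. Since $(1-e^{-\tilde\ell|k|})^2\le\min(1,\tilde\ell|k|)$, we have $\int_{\partial\Sigma}|Y|^2dx\le C\tilde\Gamma$. By Lemma~\ref{l:1}\,a), on $\partial\Sigma$
$$|F-G|\le Mt/4,\qquad|D|\le M\tilde t/2+|Y| .$$
Consider a point of $\partial\Sigma$ where $\Psi\ne0$. There $Mt/2\le|G|\le3(M\tilde t+|D|)$. If $|Y|>M\tilde t$, then $|G|\le8|Y|$ and $\Psi\le C|Y|^2/\tilde t$. Otherwise $\Psi\le Ct$ and
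\begin{equation}\label{e:level}
Mt_n/4\le|F|\le8MAt_n .
\end{equation}
Let $\gamma_n(s)$ be the measure of the set of $x\in[0,2\pi]$ for which (\ref{e:level}) holds on the line $s(y)=s$. A given value of $|F|$ satisfies (\ref{e:level}) for a bounded number of $n$, so $\sum_n\gamma_n(s)\le C$. Also,
$$
\int_0^1t_n\sum_{k=0}^{A^n}\gamma_n(kt_n-\sigma)\,d\sigma\le3\int_{-1}^2\gamma_n(s)\,ds .
$$

Put $X_n=\int_0^1\sum_{\Sigma\in\mathcal S_n(\sigma)}\int_\Sigma W_\Sigma\,dm\,d\sigma$. Summing (\ref{e:rec2}) over $\mathcal S_n(\sigma)$ and integrating in $\sigma$, we get for $n\ge1$
$$
X_n\le\frac12X_{n-1}+C\int_{-1}^2\gamma_n\,ds+C\int_0^1\sum_{\Sigma\in\mathcal S_n(\sigma)\cup\mathcal S_{n-1}(\sigma)}\frac{\Gamma_\Sigma}{t_\Sigma}\,d\sigma .
$$
For $n=0$ the same integration by parts, applied to $\Psi_0$, gives $X_0\le C$ by (\ref{e:Psi0}), (\ref{e:F}) and Lemma~\ref{l:1}\,a). Now Lemma~\ref{l:1}\,c) shows that $\sum_nX_n\le C$.
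\end{proof}

\subsection*{2.3. Approximation of $\phi$ by affine functions}
For a disk $B=U(z_B,r_B)$, let $L_B$ be the first-order Taylor polynomial of $\phi_{r_B}$ at $z_B$, and put
$$g(B)=\nabla L_B,\qquad\beta(B)=\sup_{\ov B}|\phi-L_B| .$$
The vector $g(B)$ depends linearly on $h$, and $|g(B)|=2|F_{r_B}(z_B)|$.

\begin{lemma}\label{l:3}
Let $\mathcal B$ be a countable family of disks. Suppose that the disks $10B$, $B\in\mathcal B$, lie in $U(0,8)$ and cover no point more than $N_0$ times. Then for $0<\ve\le1$
$$
\sum_{B\in\mathcal B}\bigl(\beta(B)-\ve r_B|g(B)|\bigr)^+\le CN_0\,\ve^{-3/2}.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:3}]
For $B\in\mathcal B$ write $r=r_B$, $z_B=x_B+iy_B$, and
$$
\lambda_B=\int_{|y-y_B|<5r}\lambda\,dy,\qquad\tau_B=r\max_{\ov B}|\nabla F_r| .
$$
By (\ref{e:F}), $\tau_B\le C$. A horizontal line with $|y-y_B|<5r$ meets $10B$ in a chord longer than $r$. Hence
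\begin{equation}\label{e:easy}
\sum_Br_B\lambda_B\le16N_0 .
\end{equation}
For $z\in\ov B$, Jensen's formula and (\ref{e:lam}) give
$$
|\phi(z)-\phi_r(z)|\le\frac1{2\pi}\int_{U(z,r)}\log\frac r{|z-\zeta|}\,|\Delta\phi(\zeta)|\,dm(\zeta)\le Cr\lambda_B .
$$
Since $\phi$ is real, $|\nabla^2\phi_r|\le C|\nabla F_r|$. Therefore $\beta(B)\le Cr(\lambda_B+\tau_B)$.

Let $H$ be a large absolute constant. Call $B$ \emph{critical} if $\tau_B>2HA\lambda_B$ and $\beta(B)>\ve r|g(B)|$. By (\ref{e:easy}), the other disks contribute at most $CN_0$ to the sum. For a critical disk,
\begin{equation}\label{e:crit}
\beta(B)\le Cr\tau_B,\qquad|F_r(z_B)|\le C\tau_B/\ve .
\end{equation}

Fix a critical disk $B$. If $H$ is large, there is $n\ge1$ such that $t=t_n$ satisfies $t\le\tau_B/H<At$. The number $1/t$ is an integer. Hence the set of $\sigma\in[0,1]$ for which one of the lines (\ref{e:lines}) meets $5B$ has measure at most $\lambda_B/t<1/2$. For every other $\sigma$ there is $\Sigma\in\mathcal S_n(\sigma)$ containing $5B$. We claim that for this strip
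\begin{equation}\label{e:low}
\int_{4B}W_\Sigma\,dm\ge c\,\ve^{3/2}r\tau_B .
\end{equation}

Near $\ov B$ we have $F_r=G+Q_r$. By Lemma~\ref{l:1}\,b), $r|\nabla Q_r|\le Ct\le C\tau_B/H$ on $\ov B$. If $H$ is large, Cauchy's inequality yields
$$\diam G(2B)\ge r\max_{\ov B}|G'|\ge\tau_B/4>10Mt .$$
This fixes $H$. By (\ref{e:crit}) and Lemma~\ref{l:1}\,b),
$$|G(z_B)|\le V:=C\ve^{-1}t\log\bigl(e+\omega(y_B)/r\bigr),$$
and we may assume that $V\ge2Mt$. As $G(2B)$ is connected, there is $z_0\in2B$ such that $w_0=G(z_0)$ satisfies $2Mt\le|w_0|\le V$.

Let $\Omega=\{z\in4B:|G(z)-w_0|<t\}$. On $\Omega$ we have $Mt\le|G|\le2V$. Moreover,
\begin{equation}\label{e:area}
\int_\Omega|G'|^2dm\ge ct^2 .
\end{equation}
To see this, consider the component of $\{z\in4B:|G-w_0|<t/2\}$ that contains $z_0$. If it is relatively compact in $4B$, then $G$ maps it onto $U(w_0,t/2)$, and (\ref{e:area}) follows. If not, it meets every circle $|z-z_B|=\rho$ with $2r<\rho<4r$. By the maximum principle, each of these circles also contains a point where $|G-w_0|>t$. So the integral of $|G'|$ over the part of the circle lying in $\Omega$ is at least $t/2$. The Cauchy--Schwarz inequality and integration in $\rho$ give (\ref{e:area}).

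On $4B$ we have $\omega\ge\omega(y_B)/5\ge r$. Consequently
$$
\int_{4B}W_\Sigma\,dm\ge c\,t^{5/2}\omega(y_B)V^{-3/2}
\ge\frac{c\,\ve^{3/2}t\,\omega(y_B)}{\log^{3/2}(e+\omega(y_B)/r)}\ge c\,\ve^{3/2}tr,
$$
which proves (\ref{e:low}).

Integrate (\ref{e:low}) over the admissible $\sigma$ and sum over the critical disks. The disks $4B$ cover no point more than $N_0$ times, and $U(0,8)$ is contained in three periods. By Lemma~\ref{l:2}, the sum of $r_B\tau_B$ over the critical disks is at most $CN_0\ve^{-3/2}$. In view of (\ref{e:crit}), the lemma is proved.
\end{proof}

\subsection*{2.4. Halving the number of zeros}
For periodic $v$ put $\|v\|=\sup_{|y|\le7}\int_0^{2\pi}|v(x+iy)|\,dx$. Finite sets of points are counted with multiplicities, and for such a set $Z$ we write $K_Z=\sum_{\zeta\in Z}K(\cdot,\zeta)$. We shall use the fact that the map $(y,\zeta)\mapsto K(\cdot+iy,\zeta)\in L^1(0,2\pi)$ is continuous.

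\begin{lemma}\label{l:4}
Any $2n$ points of the plane can be arranged in pairs $\{a_j,b_j\}$ so that the open disks with diameters $[a_j,b_j]$ cover no point more than three times.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:4}]
Choose a pairing that minimizes $\sum|a_j-b_j|^2$, and write $a_j=c_j+p_j$, $b_j=c_j-p_j$. For $j\ne k$, comparison with the two other pairings of $a_j,b_j,a_k,b_k$ gives
$$4|p_j|^2+4|p_k|^2\le2|c_j-c_k|^2+2|p_j\pm p_k|^2 .$$
Averaging over the sign, we get $|c_j-c_k|^2\ge|p_j|^2+|p_k|^2$. So if $z$ lies in both disks, the vectors $c_j-z$ and $c_k-z$ have negative scalar product. At most three vectors in the plane can have pairwise negative scalar products.
\end{proof}

\begin{lemma}\label{l:5}
Let $Z$ consist of $2n$ points of $U(0,d)$, $d\le5$, and let $0<\ve\le1/20$. Then there is a set $Z'$ of $n$ points of $U(0,(1+\ve)d)$ such that
$$\|K_Z-2K_{Z'}\|\le C\ve^{-3/2}.$$
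\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:5}]
Pair the points as in Lemma~\ref{l:4}, and let $U(c_j,\rho_j)$ be the corresponding disks. Since $|c_j|^2+\rho_j^2<d^2$, they lie in $U(0,8)$. A pair with $\rho_j=0$ is replaced by $c_j$ without error, so we assume that all $\rho_j>0$. We seek $Z'=\{c_j+w_j\}$ with $w=(w_j)$ in the compact convex set
$$\mathcal W=\{w\in\CC^n:|w_j|\le\ve\rho_j\text{ for all }j\}.$$
For $h\in\mathcal H$ and $w\in\mathcal W$ put $g_j(h)=g(U(c_j,\rho_j/20))$ and
$$
\Lambda_w(h)=\sum_j\bigl(\phi_h(a_j)+\phi_h(b_j)-2\phi_h(c_j+w_j)\bigr)=\int(K_Z-2K_{Z'})h\,dm .
$$
A dot will denote the scalar product in $\R^2=\CC$. We first show that, for an absolute constant $C_0$,
\begin{equation}\label{e:dual}
\Lambda_w(h)+2\sum_jg_j(h)\cdot w_j\le2\ve\sum_j\rho_j|g_j(h)|+C_0\ve^{-3/2}.
\end{equation}

Fix $j$ and $a\in\{a_j,b_j\}$. With $q=39/40$, consider the chain of disks
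$$B_k=U\bigl(a+q^k(c_j-a),\,r_k\bigr),\qquad r_k=q^k\rho_j/20,\quad k\ge0 .$$
The disks $10B_k$ lie in $U(c_j,\rho_j)$. They have bounded overlap, since $10r_k<|z-a|<30r_k$ on $10B_k$. By Lemma~\ref{l:4}, the disks of all $2n$ chains form a family to which Lemma~\ref{l:3} applies with an absolute $N_0$.

Put $S(a)=\sum_k\beta(B_k)$, which is finite because $\phi$ is smooth. The intersection $B_k\cap B_{k+1}$ contains a disk of radius $r_k/2$. Comparing the two affine functions on that disk, we find
$$
r_k|g(B_k)-g(B_{k+1})|+|L_{B_k}(a)-L_{B_{k+1}}(a)|\le C\bigl(\beta(B_k)+\beta(B_{k+1})\bigr).
$$
Since $L_{B_k}(a)\to\phi(a)$ and the radii decrease geometrically, it follows that
\begin{equation}\label{e:chain}
|\phi(a)-L_{B_0}(a)|\le CS(a),\qquad\sum_kr_k|g(B_k)|\le C\rho_j|g_j(h)|+CS(a).
\end{equation}
For $\ve'$ below a small absolute constant, the second inequality implies
\begin{equation}\label{e:S}
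S(a)\le2\sum_k\bigl(\beta(B_k)-\ve'r_k|g(B_k)|\bigr)^++C\ve'\rho_j|g_j(h)| .
\end{equation}
The chains for $a_j$ and $b_j$ begin with the same disk $B_0$. We have $c_j+w_j\in\ov{B_0}$ and
$$L_{B_0}(a_j)+L_{B_0}(b_j)-2L_{B_0}(c_j+w_j)=-2g_j(h)\cdot w_j .$$
By the first inequality in (\ref{e:chain}), the left-hand side of (\ref{e:dual}) is therefore at most $C\sum_j(S(a_j)+S(b_j))$. Take $\ve'=c\ve$ with $c$ small. Then (\ref{e:S}) and Lemma~\ref{l:3} give (\ref{e:dual}).

For $w\in\mathcal W$ let $\mathcal T(w)$ be the set of those $w'\in\mathcal W$ for which
\begin{equation}\label{e:T}
\Lambda_w(h)+2\sum_jg_j(h)\cdot(w_j-w_j')\le C_0\ve^{-3/2}\qquad\text{for all }h\in\mathcal H .
\end{equation}
The left-hand side is linear in $h$ and affine in $w'$. By (\ref{e:dual}), for each $h$ its minimum over $w'\in\mathcal W$ is at most $C_0\ve^{-3/2}$. Since $\mathcal H$ is convex and $\mathcal W$ is convex and compact, the minimax theorem \cite{Fan} allows us to interchange $\sup_h$ and $\min_{w'}$. Thus $\mathcal T(w)$ is not empty. It is convex, and the graph of $\mathcal T$ is closed, because for fixed $h$ the left-hand side of (\ref{e:T}) is continuous in $(w,w')$. By Kakutani's fixed point theorem \cite{Ka} there is $w$ with $w\in\mathcal T(w)$.

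For this $w$ we have $\int(K_Z-2K_{Z'})h\,dm\le C_0\ve^{-3/2}$ for all $h\in\mathcal H$. Take $h=h_1(x)h_2(y)$, where $|h_1|\le1$ and $h_2$ runs through an approximate identity at a point of $[-7,7]$. This gives $\|K_Z-2K_{Z'}\|\le C_0\ve^{-3/2}$.
\end{proof}

\begin{proposition}
Let $\mu$ be a measure of integer mass $n$ on the annulus $e^{-1}\le|\zeta|\le1$. There is a monic polynomial $P$ of degree $n$, with zeros in $e^{-5}\le|\zeta|\le e^5$, such that
$$I(r,\mathcal U_\mu-\log|P|)\le C,\qquad e^{-7}\le r\le e^7 .$$
\end{proposition}

\begin{proof}[Proof of the proposition]
Lift $\mu$ by the map $e^{iz}$ to the rectangle $[-\pi,\pi)\times[0,1]\subset U(0,4)$. The lifted measure is a weak limit of measures consisting of $2^kn$ atoms of mass $2^{-k}$ in this rectangle. The map $\zeta\mapsto K(\cdot,\zeta)$ is continuous in the norm $\|\cdot\|$. So for some $k$ there is a set $Z_k\subset U(0,4)$ of $2^kn$ points with
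$$\|\mathcal U_\mu(e^{iz})-2^{-k}K_{Z_k}\|\le1 .$$
For $j=k,k-1,\dots,1$, obtain $Z_{j-1}$ from $Z_j$ by Lemma~\ref{l:5} with $\ve=\ve_j=1/(20j^2)$. All points stay in $U(0,5)$, because $4\prod_j(1+\ve_j)\le4e^{\pi^2/120}<5$. The set $Z_0$ has $n$ points, and
$$
\|2^{-k}K_{Z_k}-K_{Z_0}\|\le\sum_{j=1}^k2^{-j}\|K_{Z_j}-2K_{Z_{j-1}}\|\le C\sum_{j\ge1}2^{-j}j^3\le C .
$$
The polynomial with the zeros $e^{i\zeta}$, $\zeta\in Z_0$, has the required properties.
\end{proof}

\subsection*{2.5. Approximation of $u$}
We first prove Theorem~\ref{t:2} for $R=\infty$ and $u=\mathcal U_\mu$, where $\mu$ is a finite measure with compact support. Write $n(r)=n(r,u)$. For $k\in\Z$ let $\mu_k$ be the restriction of $\mu$ to $\{e^{k-1}<|\zeta|\le e^k\}$, and put
$$
n_k=n^*(e^k)-n^*(e^{k-1}),\qquad E_k(r)=\int_{(e^{k-1},e^k]}\log\max(r,t)\,d(n-n^*)(t).
$$
Note that $|n_k-\mu_k(\CC)|<1$. We claim that there is a monic polynomial $P_k$ of degree $n_k$ such that $v_k(z)=\mathcal U_{\mu_k}(z)-\log|P_k(z)|-E_k(|z|)$ satisfies
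\begin{equation}\label{e:ring}
I(r,v_k)\le Ce^{-|\log r-k|},\qquad r>0 .
\end{equation}

The claim is invariant under dilation by $e^k$, so let $k=0$. Some nonnegative multiple of $\mu_0$ has mass $n_0$ and differs from $\mu_0$ by less than $1$ in total variation. Let $P_0$ be the polynomial that the proposition gives for this multiple. Integration by parts and the bound $|n-n^*|\le\frac12$ show that $|E_0(r)|\le C$ for $|\log r|\le7$. Hence $I(r,v_0)\le C$ for these $r$.

The function $E_0$ is constant for $r\le e^{-1}$ and equals $(\mu_0(\CC)-n_0)\log r$ for $r\ge1$. Thus $v_0$ is harmonic for $|z|<e^{-5}$ and for $|z|>e^5$, and it vanishes at infinity. It follows that $I(r,v_0)\le C$ for all $r>0$, and that the number
$$
v_0(0)=\int_{(e^{-1},1]}\log t\,dn^*(t)-\log|P_0(0)|
$$
is bounded by an absolute constant. If $n_0=0$, this number is zero. If $n_0\ge1$, multiply one zero of $P_0$ by $e^{v_0(0)}$. This changes each $I(r,v_0)$ by at most $C$. In both cases $v_0$ is now harmonic outside a fixed annulus, vanishes at $0$ and at $\infty$, and has bounded means $I(r,v_0)$. Poisson's formula gives (\ref{e:ring}).

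Since $n^*$ is bounded, $P_k=1$ for all but finitely many $k$. Let $P(z)=z^{n^*(0)}\prod_kP_k(z)$. The function
$$(n(0)-n^*(0))\log r+\sum_kE_k(r)$$
is a primitive of $(n(r)-n^*(r))/r$, so it differs from $E$ by a constant. Summing (\ref{e:ring}) over $k$, we obtain (\ref{e:gen}) with $f$ a constant multiple of $P$.

Now let $u\in\SH(U(0,R))$ be arbitrary, and choose $R_j\uparrow R$, $R_j<R$. In $U(0,R_j)$ the function $u$ is the sum of the potential of $\mu_u|_{U(0,R_j)}$ and the real part of an analytic function. By what has been proved, there is an analytic function $f_j$ in $U(0,R_j)$ that satisfies (\ref{e:gen}) for $0<r<R_j$. In particular,
$$I(r,\log|f_j|)\le C+I(r,u)+|E(r)|,\qquad r<R_j .$$
Hence the sequence $(f_j)$ is locally bounded, and no subsequence tends to zero identically. A subsequence converges locally uniformly in $U(0,R)$ to an analytic function $f\not\equiv0$. Fatou's lemma gives (\ref{e:gen}) on every circle. Theorems~\ref{t:2} and~\ref{t:1} are proved.

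\begin{proof}[Proof of Corollary \ref{c:2}]
Apply Theorem~\ref{t:2} with $R=\infty$ and $E(1)=0$, and let $C$ be the constant in (\ref{e:gen}). For real $a$,
$$I(r,u-\log|e^af|)\le C+|E(r)-a| .$$
For $r\ge1$ the two functions $\frac12\log r\pm E(r)$ are nonnegative and nondecreasing. Their sum is $\log r$, so at least one of them tends to infinity. If $\frac12\log r+E(r)\to\infty$, take $a=C+b$. Otherwise take $a=-(C+b)$. In both cases $|E(r)-a|\le\frac12\log r-C-b$ for large $r$. This proves the first assertion, and the second follows by integration in $r$.
\end{proof}

\section{Approximation on hyperbolic disks}
For Theorem~\ref{t:3} it is enough to replace each pair by its midpoint. Of the lemmas in Section~2 we need only Lemma~\ref{l:4}.

\begin{lemma}\label{l:6}
For every locally finite measure $\mu$ in $\D$ there is a locally finite sum $\nu$ of unit masses in $\D$ such that
\begin{equation}\label{e:quad}
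\Bigl|\int\varphi\,d(\mu-\nu)\Bigr|\le C\int|\nabla^2\varphi|\,dm,\qquad\varphi\in C_0^\infty(\D).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:6}]
Let $B$ be a disk. By the Sobolev embedding $W^{2,1}(B)\subset C(\ov B)$ \cite[Ch.~4]{AF} and the Poincar\'e inequality, $\varphi$ differs on $\ov B$ from an affine function by at most $C\int_B|\nabla^2\varphi|\,dm$. The constant does not depend on $B$, by scaling. So if $Z'$ is the set of midpoints of the pairs that Lemma~\ref{l:4} forms from $Z$, then
$$
\Bigl|\sum_Z\varphi-2\sum_{Z'}\varphi\Bigr|\le C\int|\nabla^2\varphi|\,dm .
$$
Iterating as in the proposition, we obtain (\ref{e:quad}) when $\mu$ consists of $2^kn$ atoms of mass $2^{-k}$ in $\ov\D$. The measure $\nu$ then consists of $n$ unit masses in $\ov\D$. By weak convergence the same holds for every measure of integer mass on $\ov\D$.

In the general case, apply this to the restriction of $\mu$ to $U(0,1-1/j)$, completed to an integer mass by an atom at the point $1$. By (\ref{e:quad}), the resulting measures $\nu_j$ are uniformly bounded on each compact subset of $\D$. Any weak limit of a subsequence in $\D$ has the required properties.
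\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Take $\nu$ from Lemma~\ref{l:6} with $\mu=\mu_u$. For real $\varphi$ we have $|\nabla^2\varphi|\le C(|\Delta\varphi|+|\partial^2\varphi|)$. By the Hahn--Banach theorem there are a real function $a$ and a complex function $b$ in $\D$, both bounded by $C$, such that for real $\varphi\in C_0^\infty(\D)$
$$
\int\varphi\,d(\mu_u-\nu)=\int\bigl(a\,\Delta\varphi+\Re(b\,\partial^2\varphi)\bigr)\,dm .
$$
Define
$$
v(z)=2\pi a(z)+\frac12\Re\ \mathrm{p.v.}\!\int_\D\Bigl(\frac{\bar z^2}{(1-\bar z\zeta)^2}-\frac1{(\zeta-z)^2}\Bigr)b(\zeta)\,dm(\zeta).
$$
The first term of the kernel contributes a harmonic function. Since $\partial^2\log|z|=-\frac12\,\mathrm{p.v.}\,z^{-2}$, we have $\Delta v=2\pi(\mu_u-\nu)$ in the sense of distributions. By the Weierstrass theorem and Weyl's lemma, $u-v=\log|f|$ almost everywhere, where $f$ is analytic in $\D$.

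Let $\delta=1-|z_0|$ and $z\in B=U(z_0,\delta/2)$. We have $|1-\bar z\zeta|\ge|\zeta-z|$ and
$$
\frac{\bar z}{1-\bar z\zeta}+\frac1{\zeta-z}=\frac{1-|z|^2}{(1-\bar z\zeta)(\zeta-z)} .
$$
So the kernel is bounded by $C\delta/|\zeta-z|^3$, and the integral over $\D\setminus8B$ is at most $C$. The first term of the kernel is bounded by $4/\delta^2$, so its integral over $\D\cap8B$ is also at most $C$. What remains is a multiple of the Beurling transform of a bounded function supported in $8B$. The norm of this transform on $L^p$ is at most $Cp$ for $p\ge2$ \cite[Ch.~II]{St}. Therefore
$$
\frac1{m(B)}\int_B|v|^p\,dm\le(Cp)^p,\qquad p\ge2 .
$$
Expanding $e^{c|v|}$ in a power series, with $c$ small, we obtain the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} R.\,A. Adams and J.\,J.\,F. Fournier, {\it Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{AA} I. Chyzhykov, Approximation of subharmonic functions, arXiv:0807.2052.

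\bibitem{Ch} I.\,E. Chyzhykov, Approximation of subharmonic functions in the unit disk, {\it Zh. Mat. Fiz. Anal. Geom.} {\bf 4} (2008), no.~2, 211--236; arXiv:0807.0856.

\bibitem{Fan} K. Fan, Minimax theorems, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 39} (1953), 42--47.

\bibitem{GG} M. Girnyk (Hirnyk) and A. Goldberg, Approximation of subharmonic functions by logarithms of moduli of entire functions in integral metrics, {\it Israel Math. Conf. Proc.} {\bf 15} (2001), 117--135.

\bibitem{Hay} W.\,K. Hayman and P.\,B. Kennedy, {\it Subharmonic Functions}, Vol.~1, Academic Press, 1976.

\bibitem{Jo} P.\,W. Jones, $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane, {\it Acta Math.} {\bf 150} (1983), 137--152.

\bibitem{Ka} S. Kakutani, A generalization of Brouwer's fixed point theorem, {\it Duke Math. J.} {\bf 8} (1941), 457--459.

\bibitem{LSV} L. Lov\'asz, J. Spencer and K. Vesztergombi, Discrepancy of set-systems and matrices, {\it European J. Combin.} {\bf 7} (1986), 151--160.

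\bibitem{LM} Yu. Lyubarskii and E. Malinnikova, On approximation of subharmonic functions, {\it J. Anal. Math.} {\bf 83} (2001), 121--149.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, The $Tb$-theorem on non-homogeneous spaces, {\it Acta Math.} {\bf 190} (2003), 151--239.

\bibitem{St} E.\,M. Stein, {\it Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{Yul} R.\,S. Yulmukhametov, Approximation of subharmonic functions, {\it Anal. Math.} {\bf 11} (1985), no.~3, 257--282.
\end{thebibliography}

\end{document}
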